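# A short construction of the biinvariant diagonal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a torus $T$ act in a Hamiltonian way on a compact symplectic manifold $X$. Mundet i Riera proved that a single class in $H^*_{T\times T}(X\times X;\mathbb Q)$ restricts to the diagonal class of every regular symplectic quotient of $X$. His proof compactifies a space of gradient lines using multivalued perturbations. We give a short topological proof that treats all tori at once. The graph of the $T$-action is a compact submanifold of a regular level set in $(\mathbb{CP}^1)^{\dim T}\times X\times X$. We extend its class off that level set and integrate over the spheres.

## 1. The theorem

Cohomology has rational coefficients. Let $X$ be a compact connected symplectic manifold of dimension $2n$. Suppose that $T=(S^1)^q$ acts effectively on $X$ with moment map $\mu:X\to\mathbb R^q$, and put $K=T\times T$. For a regular value $m$ of $\mu$, write $Z_m=\mu^{-1}(m)$ and $Y_m=Z_m/T$. Restriction gives the Kirwan maps

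$$\kappa_m:H_T^*(X)\to H^*(Y_m),\qquad \kappa_m^2:H_K^*(X\times X)\to H_K^*(Z_m\times Z_m)=H^*(Y_m\times Y_m).$$

Let $[\Delta_m]$ be the Poincaré dual of the diagonal in the orbifold $Y_m\times Y_m$.

**Theorem 1.** *There is a class $\Delta\in H_K^{2n-2q}(X\times X)$ such that*
$$\kappa_m^2(\Delta)=[\Delta_m]\quad\text{for every regular value } m.$$
*The class constructed below depends only on the Hamiltonian action and the identification $T=(S^1)^q$. In particular, it is canonical for circle actions.*

As in [M], this gives right inverses of the Kirwan maps. Write $\Delta=\sum\alpha_i\otimes\beta_i$ and set $l_m(a)=\sum\big(\int_{Y_m}a\,\kappa_m(\alpha_i)\big)\beta_i$. Then $\kappa_m l_m=\mathrm{id}$, because the diagonal acts as the identity correspondence.

### Previous work

For one value of $m$ at a time, a suitable class exists by Kirwan's surjectivity theorem [K]. The content of Theorem 1 is that one class serves for all $m$.

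The result is due to Mundet i Riera [M, Theorems 1.1 and 1.5]. For the circle, his proof occupies Sections 2–5 of [M]. It constructs invariant multivalued perturbations of the gradient flow, charts on the space of broken trajectories, and a weighted intersection theory with pseudocycles. For higher-dimensional tori he sketches a proof, which involves the choice of an auxiliary circle in $T$.

Bellmunt [B] develops the same method in detail. He adds a $\mathbb{CP}^1$-valued coordinate recording flow time and angle, and uses it to prove a product formula. He also shows that the equations $\kappa_m^2(\Delta)=[\Delta_m]$ alone do not determine $\Delta$. I know of no earlier proof by a different method.

### What is new

The proof in §§2–3 is new. It uses no spaces of trajectories, perturbations, pseudocycles or generic choices, and no result of [M] or [B]. It is the same for every $q$.

The difficulty in [M] is to control the closure of the graph of the flow. We observe that only one slice of this graph matters, namely the graph of the *compact* group. That slice is already a closed manifold, and it lies in a smooth level set that does not depend on $m$.

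Section 4 is not needed for Theorem 1. It checks that for the circle our class is exactly the class of [M]. I do not reprove the supplementary result of [M] on singular quotients.

### Standard facts used

1. The Hamiltonian of a circle action is a Morse–Bott function whose critical set is the fixed set [A]. When an invariant Morse–Bott function on a closed manifold crosses a critical value, its sublevel set changes, up to equivariant homotopy, by attaching the negative disc bundles [W].
2. An invariant proper submersion onto an open ball is an equivariantly trivial bundle (Ehresmann's theorem).
3. Equivariant maps of closed oriented manifolds have push-forward maps in equivariant cohomology. These are functorial, satisfy the projection formula, and commute with transverse pull-back. For an invariant submanifold $i:N\hookrightarrow N'$ we write $[N]=i_*1$.

## 2. Extending classes from a level set

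This section is the classical argument of Atiyah–Bott [AB] and Kirwan [K], taken one circle at a time (compare [G]). The normalization by degrees follows an idea of McDuff and Tolman [MT]. We include the full proof.

Let a torus $K$ act symplectically on a closed symplectic manifold $W$. Suppose that a subtorus $A=(S^1)^q$ has a $K$-invariant moment map $f=(f_1,\dots,f_q)$. Put $L_0=W$ and $L_k=\{f_1=\dots=f_k=0\}$, and assume:

$$df_1,\dots,df_k\ \text{ are linearly independent along } L_k,\text{ for each }k.\tag{R}$$

**Critical manifolds.** Let $p$ be a critical point of $f_k|_{L_{k-1}}$. There are unique constants $c_i$ such that $\phi=f_k-\sum_{i<k}c_if_i$ satisfies $d\phi(p)=0$. Hence the stabilizer of $p$ in the first $k$ factors of $A$ is one-dimensional. Its identity component $S$ is a circle, and $\phi$ is a nonzero multiple of a Hamiltonian for $S$. So $\phi$ is Morse–Bott with critical set $W^S$.

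For an invariant metric, the gradients of $f_1,\dots,f_{k-1}$ are $S$-invariant, hence tangent to $W^S$. They span the normal bundle of $L_{k-1}$, so $W^S$ is transverse to $L_{k-1}$. Since $f_k=\phi$ on $L_{k-1}$, the component $C$ of $W^S\cap L_{k-1}$ through $p$ is a nondegenerate critical manifold of $f_k|_{L_{k-1}}$.

By (R), $f_k(C)\ne0$, so $C$ is also nondegenerate for $f_k^2|_{L_{k-1}}$. The circle $S$ fixes no nonzero vector in the negative normal bundle of this function. That bundle is therefore orientable, of even rank $2d_C$. Let $e_C$ be its $K$-equivariant Euler class.

**Degrees.** Since $S$ acts trivially on $C$, we have
$$H_K^*(C)=H^*_{K/S}(C)[u],$$
where $u\in H^2(BK)$ restricts to a generator of $H^2(BS)$. The degree of a class as a polynomial in $u$ does not depend on the choice of $u$. Moreover,

$$e_C=w\,u^{d_C}+(\text{lower powers of }u),\tag{1}$$

where $w\in\mathbb Q\setminus\{0\}$ is the product of the weights of $S$.

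Call $\gamma\in H_K^*(W)$ **normalized** if $\deg_u(\gamma|_C)<d_C$ for every $k$ and every such $C$. Here $\deg_u0=-\infty$.

**Lemma 2.** *Every class in $H_K^*(L_q)$ has exactly one normalized extension to $W$.*

*Proof.* We extend from $L_k$ to $L_{k-1}$, for $k=q,\dots,1$, through the sublevel sets of $f_k^2|_{L_{k-1}}$. By (R), the sublevel sets just above $0$ deformation retract onto $L_k$.

Let $V_-\subset V_+$ be the sublevel sets just below and just above a positive critical value. Let $C$ run over the critical manifolds at that value. By the Thom isomorphism, the composite
$$\bigoplus_C H_K^{*-2d_C}(C)\cong H_K^*(V_+,V_-)\longrightarrow H_K^*(V_+)\longrightarrow\bigoplus_C H_K^*(C)$$
is multiplication by the classes $e_C$. It is injective by (1).

The exact sequence of the pair now shows that $H_K^*(V_+)\to H_K^*(V_-)$ is onto, and that its kernel restricts isomorphically onto $\bigoplus_C e_CH_K^*(C)$. By (1), division by $e_C$ with remainder is possible and unique. So each class on $V_-$ has exactly one extension to $V_+$ that has degree less than $d_C$ on each of these $C$. Induction over the finitely many critical values finishes the proof. ∎

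## 3. Proof of Theorem 1

### Step 1. A level set containing the graph of the action

Let $P=(\mathbb{CP}^1)^q$ and $W=P\times X\times X$. Let $K=T\times T$ act on $W$ by
$$(s,t)\cdot(z,x,y)=(ts^{-1}z,\ sx,\ ty).$$
For $\delta>0$, define $\nu:P\to\mathbb R^q$ and $f:W\to\mathbb R^q$ by
$$\nu_i(z)=\delta^{\,i}\,\frac{|z_i|^2-1}{|z_i|^2+1},\qquad f(z,x,y)=\mu(y)-\mu(x)+\nu(z).$$
Give each sphere a suitable nonzero multiple of its area form. Then $f$ is a $K$-invariant moment map for $A=\{(t^{-1},t):t\in T\}$.

We claim that (R) holds for all but finitely many $\delta$. Suppose it fails at $(z,x,y)\in L_k$. Then this point is fixed by a nonzero vector $c=(c_1,\dots,c_k,0,\dots,0)$ of $\operatorname{Lie}A$. Only finitely many stabilizers occur in $W$, so we may take $c$ from a finite list independent of $\delta$.

Both $x$ and $y$ are critical points of $\langle\mu,c\rangle$, which has finitely many critical values. Also $z_i\in\{0,\infty\}$ whenever $c_i\neq0$. Hence
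$$0=\langle f(z,x,y),c\rangle=\langle\mu(y)-\mu(x),c\rangle+\sum_i\pm c_i\delta^i.$$
So $\delta$ is a root of one of finitely many nonconstant polynomials, which proves the claim.

Fix $\delta_0>0$ such that (R) holds for $0<\delta<\delta_0$. For these $\delta$, the set $L=f^{-1}(0)$ is a closed oriented manifold of dimension $4n+q$. Since $\nu$ vanishes on $T\subset P$, the manifold $L$ contains
$$\Gamma=\{(\theta,x,\theta x):\theta\in T,\ x\in X\}\cong T\times X.$$
This is a closed $K$-invariant submanifold of $L$, of codimension $2n$.

### Step 2. The class

By Lemma 2 there is a unique normalized class $\gamma\in H_K^{2n}(W)$ with

$$\gamma|_L=[\Gamma].\tag{2}$$

Let $\pi:W\to X\times X$ be the projection, and define
$$\boxed{\ \Delta=\pi_*\gamma\in H_K^{2n-2q}(X\times X).\ }$$

This class does not depend on $\delta\in(0,\delta_0)$. Indeed, as $\delta$ varies, the manifolds $L_k$ and the transverse intersections $W^S\cap L_{k-1}$ form equivariantly trivial families, by Ehresmann's theorem. The submanifold $\Gamma$ does not move. The numbers $d_C$ are constant, because the normal Hessians stay nondegenerate. So neither (2) nor the normalization condition depends on $\delta$.

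### Step 3. Restriction to a regular level

Let $m$ be a regular value of $\mu$, and put $Z=Z_m$ and $Y=Y_m$. Take an open ball $B$ of regular values centred at $m$. Choose an equivariant trivialization
$$\psi:B\times Z\to\mu^{-1}(B),\qquad \mu(\psi(b,y))=b,\qquad\psi(m,y)=y.$$
By Step 2 we may take $\delta$ so small that $m-\nu(P)\subset B$. For $0\le\tau\le1$, define $K$-equivariant embeddings
$$j_\tau:P\times Z\times Z\to W,\qquad j_\tau(z,x,y)=\big(z,\ x,\ \psi(m-\tau\nu(z),y)\big).$$

The map $j_0$ is the inclusion. The map $j_1$ is a diffeomorphism onto the regular level set $\{\mu(x)=m\}$ in $L$. This level set is transverse to $\Gamma$ in $L$, because $m$ is a regular value of $\mu(x)$ on $\Gamma\cong T\times X$. Since $j_1=j_0$ wherever $z\in T$, we have
$$j_1^{-1}(\Gamma)=\Gamma_m:=\{(\theta,x,\theta x):\theta\in T,\ x\in Z\}.$$
Therefore, by (2),
$$\gamma|_{P\times Z\times Z}=j_0^*\gamma=j_1^*\gamma=j_1^*[\Gamma]=[\Gamma_m].$$
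Integrating over $P$ gives

$$\Delta|_{Z\times Z}=a_*1,\qquad\text{where } a:\Gamma_m\to Z\times Z,\quad(\theta,x,\theta x)\mapsto(x,\theta x).\tag{3}$$

The torus $K$ acts locally freely on $\Gamma_m$ and on $Z\times Z$. The quotients are $Y$ and $Y\times Y$, and $a$ induces the diagonal map $d:Y\to Y\times Y$. Both actions are generically free, because the free $T$-orbits are dense in $X$, and hence, by $\psi$, in $Z$. So no orbifold multiplicity occurs, and (3) says that
$$\kappa_m^2(\Delta)=d_*1=[\Delta_m].$$

It remains to fix the sign. All manifolds above are oriented as products, regular level sets or torus quotients. The isotopy $j_\tau$ respects these orientations, because its images are the regular level sets $\{\mu(x)=m,\ \mu(y)+\tau\nu(z)=m\}$. Reordering factors and equations, and comparing with the symplectic orientation of $Y$, produces a sign that depends only on $n$ and $q$. We orient $\Gamma$ once and for all so that this sign is $+$. ∎

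## 4. Comparison with the earlier constructions

The proof of Theorem 1 is complete. This section only identifies the class.

**Proposition 3.** *For $T=S^1$, the class $\Delta$ equals the class $[\Delta_{\mathbb C^*}]$ of* [M].

We first recall how that class is defined in [M, §§2–4]. The gradient flow of $\mu$ is perturbed invariantly, away from the fixed set. The perturbed flow has finitely many local branches, with weights summing to $1$, and $\mu$ still increases along its nonconstant trajectories.

Consider triples $(\theta,t,c)$, where $\theta\in S^1$, $t\in\mathbb R$, and $c$ is a trajectory defined between times $0$ and $t$. They form an oriented weighted branched manifold $\mathcal G$ of dimension $2n+2$. We include the constant trajectories at fixed points, which have codimension at least $2$ and do not affect the class.

Let $\Omega\subset X\times X$ be the set of pairs of endpoints of possibly broken trajectories that meet the fixed set. For a generic perturbation, $\Omega$ is covered by countably many smooth images of manifolds of dimension at most $2n$. It contains the limit set of the map
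$$\mathcal G\to X\times X,\qquad(\theta,t,c)\mapsto(c(0),\theta c(t))$$
[M, Lemmas 4.2 and 4.3]. This map is thus an equivariant weighted pseudocycle, and its intersection numbers define $[\Delta_{\mathbb C^*}]$.

*Proof of Proposition 3.* Following [B], lift the map to $W$ by
$$(\theta,t,c)\mapsto(\theta e^t,\ c(0),\ \theta c(t)).$$
The limit set of the lift lies in $\{0,\infty\}\times\Omega$, so the lift is again a weighted pseudocycle. It defines a class $\gamma'\in H_K^{2n}(W)$ with $\pi_*\gamma'=[\Delta_{\mathbb C^*}]$. This class vanishes outside the closure $\overline{\mathcal G}$ of the image. By the uniqueness in Lemma 2, it suffices to show that $\gamma'$ satisfies (2) and is normalized.

*Condition (2).* On $\mathcal G$ we have $f=\mu(c(t))-\mu(c(0))+\delta\tanh t$. Hence $|f|\geq\delta|\tanh t|$ and $\partial f/\partial t>0$. So $\overline{\mathcal G}$ meets $L$ only at $t=0$, where every branch cuts $L$ transversally along $\Gamma$. The weights sum to $1$, so $\gamma'|_L=[\Gamma]$, with matching conventions for the overall orientation.

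*Normalization.* The critical manifolds are $C=\{z\}\times F\times F'$, where $z\in\{0,\infty\}$ and $F,F'$ are fixed components of $X$. We treat $z=\infty$; the other case is symmetric.

If $\mu(F')<\mu(F)$, then $\overline{\mathcal G}$ misses $C$, so $\gamma'|_C=0$. Otherwise $f(C)>0$. Write $\lambda_F^-$ and $\lambda_F^+$ for the index and coindex of $\mu$ at $F$. Then
$$2d_C=2+\lambda_F^++\lambda_{F'}^-.$$

Each point $(\infty,x,y)$ of $\Sigma=\overline{\mathcal G}\cap C$ comes from a broken trajectory, possibly constant, that ascends from $x$ to $y$. We can prolong it downward from $x$ and upward from $y$ in every direction. Thus $\Omega$ contains a disc bundle over $\Sigma$ of rank $\lambda_F^-+\lambda_{F'}^+$. In terms of Hausdorff dimension, $\dim\Sigma\le2n-\lambda_F^--\lambda_{F'}^+$. Since $\dim F=2n-\lambda_F^--\lambda_F^+$, and likewise for $F'$, we get
$$\dim C-\dim\Sigma\ \ge\ 2n-2d_C+2.$$

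So every cycle in $C$ of dimension $i\le2n-2d_C$ can be moved off $\Sigma$. The class $\gamma'$ vanishes on $C\setminus\Sigma$, so for these $i$ the component of $\gamma'|_C$ in $H^i(C)\otimes H^{2n-i}(BK)$ is zero. Hence $\deg_u(\gamma'|_C)<d_C$. ∎

**The projective case.** Step 3 uses only (2), so it applies to any extension of $[\Gamma]$. The algebraic class of [M, §1.1] comes from one such extension, for every $q$.

To see this, let $(\mathbb C^*)^q$ act algebraically on a projective manifold $X$ with a $T$-invariant Kähler form. Choose the sign of $\mu$ so that $\langle\mu(e^{t\xi}x),\xi\rangle$ is nondecreasing in $t$ for all $\xi\in\mathbb R^q$. On the graph $\{(z,x,zx)\}$, with $z=\theta e^\xi$, we have
$$\langle f,\xi\rangle\ge\sum_i\delta^i\,\xi_i\tanh\xi_i.$$
So $|f|$ is at least a positive constant times $\min(|\xi|,1)$. The closure of the graph in $W$ therefore meets $L$ transversally, exactly in $\Gamma$, and its class satisfies (2). Its push-forward to $X\times X$ is the class of the closure of the orbit relation.
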